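\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Log}{Log}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Berg--Pedersen representation of a Pick
  function related to the Gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Berg and Pedersen that
$$
F_a(x)=\frac{\ln\Gamma(x+1)}{x\ln(ax)}
$$
is a Pick function exactly when $a\ge 1$, including its integral
representation for every $a>0$. A factor $1+z/R$ in Cauchy's formula
reduces the estimates at infinity to the triangle inequality, and the
sign of the density comes from the inequality between the arithmetic
and geometric means.
\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}:
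primary 33B15; secondary 30E20.

\noindent
Keywords: gamma function, Pick function, Stieltjes function.

\section{Introduction and results}

Questions about the volume $\Omega_n$ of the unit ball in
$\mathbb R^n$, going back to \cite{A:V:V}, have led to the study of
the functions
\begin{equation}\label{eq:Fa}
F_a(x)=\frac{\ln\Gamma(x+1)}{x\ln(ax)},\quad x>0,\ a>0.
\end{equation}
They extend meromorphically to the cut plane
$\mathcal A=\mathbb C\setminus\left]-\infty,0\right]$. The only
singularity there is $z=1/a$, a simple pole with residue
$\ln\Gamma(1+1/a)$, which is removable when $a=1$.

The case $a=1$ was settled first. Anderson and Qiu \cite{A:Q} showed
that $F_1$ increases, and Elbert and Laforgia \cite{E:L} that it is
concave. Berg and Pedersen proved in \cite{B:P1} that $F_1'$ is
completely monotonic, and in \cite{B:P2} that $F_1$ is a {\it Pick
function}, that is, holomorphic with non-negative imaginary part in
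the upper half-plane. For $a=2$, monotonicity and concavity were
studied in \cite{A:Q}, \cite{Al} and \cite{Q:G}.

The purpose of this note is a simple proof of the following result of
Berg and Pedersen \cite[Theorem 1.1]{B:P3}, which covers all $a>0$.

\begin{thm}\label{thm:1}
Let $a>0$ and define
\begin{equation}\label{eq:da}
d_a(t)=\frac{\ln|\Gamma(1-t)|+(k-1)\ln(at)}{t\left((\ln(at))^2+\pi^2\right)},
\quad t\in\left]k-1,k\right[,\quad k=1,2,\ldots,
\end{equation}
with the limiting values $d_a(0)=0$ and $d_a(k)=\infty$ at the end
points. Then
\begin{equation}\label{eq:rep}
F_a(z)=1+\frac{\ln\Gamma(1+1/a)}{z-1/a}-\int_0^\infty\frac{d_a(t)}{z+t}\,dt,
\quad z\in\mathcal A\setminus\{1/a\},
\end{equation}
and the integral converges absolutely. If $a\ge 1/2$, then $d_a\ge 0$
on $[0,\infty[$. The function $F_a$ is a Pick function if and only if
$a\ge 1$.
\end{thm}

As noted in \cite{B:P3}, differentiation of \eqref{eq:rep} confirms a
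conjecture from \cite{Q:G}:

\begin{cor}\label{thm:cor}
If $a\ge 1$, then $(-1)^{n-1}F_a^{(n)}(x)>0$ for all $x>1/a$ and
$n\ge 1$.
\end{cor}

The obstacle to proving \eqref{eq:rep} is that $F_a$ is unbounded near
every negative integer, so it does not tend to $1$ uniformly at
infinity. In \cite{B:P3} the residue theorem is applied on circles of
half-integer radius. There $F_a$ is estimated away from the cut by
Stieltjes' formula for Binet's function, and near the cut by a second
argument based on the functional equation. Binet's function is used
again for the sign of $d_a$, and absolute convergence for small $a$ is
reduced to the case $a=1$. For $a=1$ there is another route, outlined
in \cite[Section 2.1]{P2}. It needs a lower bound for $\Im F_1$ near
infinity, a maximum principle in the half-plane and the representation
theorem for Pick functions. For extensions to canonical products see
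\cite{P1}.

We keep the residue theorem and the boundary values from \cite{B:P3},
but multiply the integrand by $1+z/R$, which vanishes where the circle
$|z|=R$ meets the cut. One elementary estimate then holds on the whole
circle, for every large $R$. On the cut the factor becomes the weight
$1-t/R$, which increases with $R$, so absolute convergence follows from
a lower bound for $d_a$. The same lower bound gives the sign of $d_a$.
We use neither Stirling's formula nor the theory of Pick functions, and
the case $a=1$ is not assumed.

The idea of such a factor is borrowed from Newman's proof of the prime
number theorem \cite{N}, \cite{Z}, where it is $1+z^2/R^2$. Similar
factors occur earlier in the work of M.~Riesz and Carleman. Formula
\eqref{eq:frac} below is also known: it is a form of the
representation of $\log\Gamma(z+1)/z$ in \cite{B:P2}, see also
\cite{B}. We include its short derivation.

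For completeness we finally recover the application in \cite{B:P3} to
$$
f(x)=\left(\frac{\pi^{x/2}}{\Gamma(1+x/2)}\right)^{1/(x\ln x)},
$$
which satisfies $f(n)=\Omega_n^{1/(n\ln n)}$ for $n\ge 2$. A {\it
Stieltjes function} is a function $c+\int_0^\infty(x+t)^{-1}d\mu(t)$
on $]0,\infty[$, where $c\ge 0$ and $\mu$ is a positive measure.

\begin{thm}\label{thm:2}
For $z\in\mathcal A$ the holomorphic extension of $\ln f(x+1)$ equals
\begin{equation}\label{eq:logf}
-\frac12+\frac{\ln(2/\sqrt\pi)}{z}+\frac{\ln\sqrt\pi}{\Log(z+1)}
+\frac12\int_1^\infty\frac{d_2((t-1)/2)}{z+t}\,dt.
\end{equation}
Hence $1/2+\ln f(x+1)$ is a Stieltjes function, and $f(x+1)$ is
completely monotonic.
\end{thm}

\section{Properties of the function $F_a$}

We write $\Log$ for the principal logarithm, $\gamma$ for Euler's
constant and $\lfloor s\rfloor$ for the integer part of $s$. Three
facts about $\Gamma$ will be used. The first is the functional
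equation. The second is that $\Gamma\le 1$ on $[1,2]$ and $\Gamma>1$
elsewhere on $]0,\infty[$. The third is the Weierstrass product, which
gives the branch of $\log\Gamma$ that is real on the positive axis:
\begin{equation}\label{eq:W}
\log\Gamma(z+1)=-\gamma z+\sum_{n=1}^\infty
\left(\frac zn-\Log\left(1+\frac zn\right)\right),\quad z\in\mathcal A.
\end{equation}
The extension of \eqref{eq:Fa} is
$F_a(z)=\log\Gamma(z+1)/(z\Log(az))$.

\begin{lemma}\label{thm:cut}
The function $F_a$ continues holomorphically across each interval
$]-k,-k+1[$, $k\ge 1$, from above and from below, and
\begin{equation}\label{eq:jump}
F_a(-t+i0)-F_a(-t-i0)=2\pi i\,d_a(t),\quad t\in\left]k-1,k\right[.
\end{equation}
Moreover $F_a(z)=O\left(\ln(1/|z+n|)\right)$ as $z\to -n$ in
$\mathcal A$, for $n=0,1,2,\ldots$.
\end{lemma}

{\it Proof.} In a disc $|z|<N$ the terms of \eqref{eq:W} with
$n\ge N$ have a holomorphic sum, which is real for real $z$. Only
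finitely many logarithms remain. This gives the continuation and the
bound at $-1,-2,\ldots$. At the origin $F_a(z)\to 0$, since
$\log\Gamma(z+1)/z\to-\gamma$. For $k-1<t<k$, exactly $k-1$ of the
numbers $1-t/n$ are negative, so
$$
F_a(-t\pm i0)=\frac{\ln|\Gamma(1-t)|\mp i\pi(k-1)}{-t(\ln(at)\pm i\pi)}.
$$
These two numbers are conjugate, with imaginary parts
$\pm\pi d_a(t)$. $\quad\square$

\begin{lemma}\label{thm:circle}
There is a constant $C_a$ such that for $z\in\mathcal A$ with
$|z|=R>\max(2,1/a)$
$$
\left|\left(1+\frac zR\right)(F_a(z)-1)\right|\le\frac{C_a}{\ln(aR)}.
$$
\end{lemma}

{\it Proof.} For $z\in\mathcal A$ we have the elementary integrals
$$
\frac1n-\frac{\Log(1+z/n)}{z}=\int_n^\infty\frac{z\,ds}{s^2(s+z)},
\qquad
\Log(1+z)=\int_1^\infty\frac{z\,ds}{s(s+z)}.
$$
Summing the first over $n\ge 1$ produces the absolutely convergent
integral $\int_1^\infty\lfloor s\rfloor z\,s^{-2}(s+z)^{-1}ds$.
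Subtracting the second, we obtain from \eqref{eq:W}
\begin{equation}\label{eq:frac}
\frac{\log\Gamma(z+1)}{z}=\Log(1+z)-\gamma
-\int_1^\infty\frac{s-\lfloor s\rfloor}{s^2}\,\frac{z}{s+z}\,ds.
\end{equation}
Therefore
\begin{equation}\label{eq:diff}
(F_a(z)-1)\Log(az)=\Log\left(1+\frac1z\right)-\ln a-\gamma
-\int_1^\infty\frac{s-\lfloor s\rfloor}{s^2}\,\frac{z}{s+z}\,ds.
\end{equation}
For $|z|=R$ and $s>0$ we have $|R-s|\le|z+s|$, and hence
$$
\left|\left(1+\frac zR\right)\frac{z}{s+z}\right|
=\frac{|z+R|}{|z+s|}\le\frac{|z+s|+|R-s|}{|z+s|}\le 2.
$$
After multiplication by $1+z/R$, the right-hand side of
\eqref{eq:diff} thus has modulus at most
$C_a=2(\ln 2+|\ln a|+\gamma+1)$. Finally,
$|\Log(az)|\ge\ln(aR)$. $\quad\square$

\begin{lemma}\label{thm:sign}
For $k\ge 1$ and $k-1<t<k$ we have
$$
d_a(t)>\frac{(k-1)\ln(2a)}{t\left((\ln(at))^2+\pi^2\right)}.
$$
\end{lemma}

{\it Proof.} For $k\ge 2$ the positive numbers $t-1,\ldots,t-(k-1)$
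have arithmetic mean $t-k/2<t/2$, so their product is at most
$(t/2)^{k-1}$. This also holds for the empty product when $k=1$. Since
$\Gamma(k-t)>1$, we get
$$
|\Gamma(1-t)|=\frac{\Gamma(k-t)}{\prod_{l=1}^{k-1}(t-l)}
>\left(\frac2t\right)^{k-1},
$$
and it remains to insert this in \eqref{eq:da}. $\quad\square$

\medskip
{\bf Proof of Theorem~\ref{thm:1}}
Put $r_a=\ln\Gamma(1+1/a)$ and fix $w\in\mathcal A\setminus\{1/a\}$.
For a non-integer $R>\max(2,1/a,|w|)$ we apply the residue theorem to
$$
\left(1+\frac zR\right)\frac{F_a(z)-1}{z-w}
$$
in the disc $|z|<R$ slit along $[-R,0]$, avoiding the points
$0,-1,\ldots,-\lfloor R\rfloor$ by arcs of radius $\eps$. By
Lemma~\ref{thm:cut} these arcs contribute $O(\eps\ln(1/\eps))$, and
$d_a$ is integrable over $[0,R]$. Letting $\eps\to 0$ and using
\eqref{eq:jump}, we find
$$
I_R-\int_0^R\left(1-\frac tR\right)\frac{d_a(t)}{w+t}\,dt
=\left(1+\frac wR\right)(F_a(w)-1)
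-\left(1+\frac1{aR}\right)\frac{r_a}{w-1/a},
$$
where $2\pi iI_R$ is the integral over the circle $|z|=R$. By
Lemma~\ref{thm:circle} we have $I_R=O(1/\ln R)$. Letting $R\to\infty$
through non-integers therefore gives
\begin{equation}\label{eq:lim}
\lim_{R\to\infty}\int_0^R\left(1-\frac tR\right)\frac{d_a(t)}{w+t}\,dt
=1+\frac{r_a}{w-1/a}-F_a(w).
\end{equation}

Write $d_a=d_a^+-d_a^-$ for the decomposition into positive and
negative parts. Lemma~\ref{thm:sign} shows that $d_a^-=0$ when
$a\ge 1/2$. Since $k-1<t$, it also shows that for every $a>0$
$$
\int_0^\infty\frac{d_a^-(t)}{t}\,dt
\le\int_0^\infty\frac{|\ln(2a)|\,dt}{t\left((\ln(at))^2+\pi^2\right)}
=|\ln(2a)|<\infty.
$$
Take one $w>0$ in \eqref{eq:lim} and apply monotone convergence to
$d_a^+$ and $d_a^-$ separately. The limit is finite, and so is the
contribution from $d_a^-$. Hence the contribution from $d_a^+$ is
finite, and $\int_0^\infty|d_a(t)|(1+t)^{-1}dt<\infty$. Dominated
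convergence now turns \eqref{eq:lim} into \eqref{eq:rep} for every
$w\in\mathcal A\setminus\{1/a\}$.

For $z=x+iy$ with $y>0$, formula \eqref{eq:rep} yields
$$
\Im F_a(z)=-\frac{r_a\,y}{|z-1/a|^2}
+y\int_0^\infty\frac{d_a(t)}{|z+t|^2}\,dt.
$$
If $a\ge 1$, then $r_a\le 0$ and $d_a\ge 0$, so $F_a$ is a Pick
function. If $0<a<1$, then $r_a>0$, so
$\Im F_a(1/a+iy)=-r_a/y+O(y)$ is negative for small $y$.
$\quad\square$

\medskip
{\bf Proof of Corollary~\ref{thm:cor}}
For $x>1/a$, \eqref{eq:rep} gives
$$
\frac{(-1)^{n-1}}{n!}F_a^{(n)}(x)=-\frac{r_a}{(x-1/a)^{n+1}}
+\int_0^\infty\frac{d_a(t)}{(x+t)^{n+1}}\,dt.
$$
Here $r_a\le 0$, and the integral is positive by
Lemma~\ref{thm:sign}. $\quad\square$

\section{Properties of the function $f$}

{\bf Proof of Theorem~\ref{thm:2}}
We follow \cite[Section 3]{B:P3}. Inserting \eqref{eq:rep} and
$\Gamma(3/2)=\sqrt\pi/2$ in the identity
$$
\ln f(x+1)=\frac{\ln\sqrt\pi}{\ln(x+1)}
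-\frac12F_2\left(\frac{x+1}{2}\right)
$$
gives \eqref{eq:logf}. The function $1/\Log z$ tends to $0$ uniformly
at $0$ and at infinity, and has residue $1$ at $z=1$. Its imaginary
part at $-t+i0$ is $-\pi/((\ln t)^2+\pi^2)$. The contour used above
therefore gives the classical formula
$$
\frac1{\Log z}=\frac1{z-1}
+\int_0^\infty\frac{dt}{(z+t)\left((\ln t)^2+\pi^2\right)}.
$$
Thus $1/\ln(x+1)$ is a Stieltjes function. Since $2>\sqrt\pi>1$ and
$d_2\ge 0$, so is $1/2+\ln f(x+1)$. Stieltjes functions are completely
monotonic, and the exponential series shows that this property passes
to $f(x+1)$. $\quad\square$

\begin{thebibliography}{99}

\bibitem{Al} H. Alzer, Inequalities for the volume of the unit ball in
$\mathbb R^n$, II, Mediterr. J. Math. {\bf 5} (2008), 395--413.

\bibitem{A:Q} G. D. Anderson and S.-L. Qiu, A monotoneity property of
the gamma function, Proc. Amer. Math. Soc. {\bf 125} (1997),
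3355--3362.

\bibitem{A:V:V} G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen,
Special functions of quasiconformal theory, Expo. Math. {\bf 7}
(1989), 97--136.

\bibitem{B} C. Berg, Integral representation of some functions related
to the Gamma function, Mediterr. J. Math. {\bf 1} (2004), 433--439.

\bibitem{B:P1} C. Berg and H. L. Pedersen, A completely monotone
function related to the Gamma function, J. Comput. Appl. Math.
{\bf 133} (2001), 219--230.

\bibitem{B:P2} C. Berg and H. L. Pedersen, Pick functions related to
the gamma function, Rocky Mountain J. Math. {\bf 32} (2002), 507--525.

\bibitem{B:P3} C. Berg and H. L. Pedersen, A Pick function related to
the sequence of volumes of the unit ball in $n$-space,
arXiv:0912.2185. Published as: A one-parameter family of Pick
functions defined by the Gamma function and related to the volume of
the unit ball in $n$-space, Proc. Amer. Math. Soc. {\bf 139} (2011),
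2121--2132. Our references are to the arXiv version.

\bibitem{E:L} \'A. Elbert and A. Laforgia, On some properties of the
gamma function, Proc. Amer. Math. Soc. {\bf 128} (2000), 2667--2673.

\bibitem{N} D. J. Newman, Simple analytic proof of the prime number
theorem, Amer. Math. Monthly {\bf 87} (1980), 693--696.

\bibitem{P1} H. L. Pedersen, Pick functions related to entire
functions having negative zeros, Electron. Trans. Numer. Anal.
{\bf 27} (2007), 94--112.

\bibitem{P2} H. L. Pedersen, Special functions from a complex
viewpoint, lecture notes, arXiv:2502.04962.

\bibitem{Q:G} F. Qi and B.-N. Guo, Monotonicity and logarithmic
convexity relating to the volume of the unit ball, arXiv:0902.2509.

\bibitem{Z} D. Zagier, Newman's short proof of the prime number
theorem, Amer. Math. Monthly {\bf 104} (1997), 705--708.

\end{thebibliography}

\end{document}
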